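\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Greedy}{\mathrm{Greedy}}
\newcommand{\Radius}{\mathrm{Radius}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\dmax}{d_{\max}}

\title{A short analysis of greedy matching with delays and Poisson arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Min-cost Perfect Matching with Delays (MPMD), requests appear over time in a metric space and have to be paired online. Each pair is charged its distance and the waiting times of its two members. Mari, Paw{\l}owski, Ren and Sankowski (AAMAS'23) proved that, under Poisson arrivals, the expected cost of the natural Greedy algorithm is asymptotically within a factor $16/(1-e^{-2})\approx 18.5$ of the expected optimum.

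We give a shorter proof, which also lowers the factor to $8$. The waiting time of a request is bounded by a minimum of shifted exponential variables. Its distance in space and time to the nearest other request is distributed as the same minimum with every exponential halved. The theorem follows by comparing the two term by term. We also recover the bound $8/(1-e^{-2})\approx 9.25$ for the Radius algorithm of the same authors.
\end{abstract}

\section{Introduction}

Think of a dispatcher who fills two-seat shared taxis. Passengers call at unpredictable moments, and two of them make a good pair if they are close to each other. Keeping a caller on hold may bring a closer companion, but every minute on hold has a price as well. The dispatcher must weigh one against the other without knowing who will call next.

Emek, Kutten and Wattenhofer \cite{EKW} modelled this trade-off as Min-cost Perfect Matching with Delays (MPMD). An even number $m$ of requests appear, one by one, in an $n$-point metric space. For every pair it forms, an algorithm pays the distance between the two requests (the \emph{connection cost}) and the time each of them has waited (the \emph{delay cost}). Against an adversary, the problem is now well understood:
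\begin{itemize}
\item[-] there is a randomized $O(\log n)$-competitive algorithm for known metrics \cite{ACK}, and a deterministic $O(\log m)$-competitive one for unknown metrics \cite{ACKPZ};
\item[-] every algorithm, randomized or not, has competitive ratio $\Omega(\log n/\log\log n)$ \cite{Ashlagi}.
\end{itemize}

Mari, Paw{\l}owski, Ren and Sankowski \cite{MPRS} showed that the lower bound disappears when each point emits requests according to an independent Poisson process. They analyzed \emph{Greedy}, which pairs two requests as soon as their waiting times add up to their distance, and bounded its ratio of expectations (Definition~\ref{def:roe}) by $16/(1-e^{-2})$. Their proof gives each point $x$ a radius $\rho_x$ that balances distance against arrival rate. It splits the requests into ``nice'' and ``late'' ones, bounds Greedy through the closed ball of radius $\rho_x$, and bounds the optimum through the open ball. This leads to the question: \emph{can Greedy be compared with the optimum directly, without choosing any radius?}

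\paragraph{Our contribution.}
It can, and the direct comparison gives a better constant.

\begin{theorem}\label{thm:greedy}
On every finite metric space and for all Poisson arrival rates, Greedy has ratio of expectations at most $8$, and in particular at most $16/(1-e^{-2})$.
\end{theorem}

Here is the idea. Consider a request at $x$, and let $T_y$ be independent exponential variables, one for each point $y$, with the arrival rate of $y$ as parameter. Once the request has waited for time $d(x,y)$, it cannot outlast the next arrival at $y$. By memorylessness, its waiting time is thus dominated by the left-hand side of
\begin{equation}\label{eq:key}
\min_{y}\big\{d(x,y)+T_y\big\}\ \le\ 2\min_{y}\big\{d(x,y)+T_y/2\big\},
\end{equation}
an inequality that holds term by term. The optimum may look for a partner in the past as well as in the future, which doubles every rate. So the minimum on the right has exactly the law of the cost of the cheapest pair containing the request. We lose a factor $2$ in \eqref{eq:key}, a factor $2$ for the connection cost of Greedy, and a factor $2$ because a pair has two members.

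What is new is the use of a separate threshold $d(x,y)$ for each $y$, and the resulting comparison \eqref{eq:key}. These remove the radius, the two kinds of balls, the two kinds of requests and all integration from the analysis of Greedy. The other ingredients come from \cite{MPRS} and are proved again here: charging connection cost to delay cost, bounding the optimum by nearest neighbors in a two-sided extension of the input, and the triangle inequality argument of Claim~\ref{claim:hit}.

The second main theorem of \cite{MPRS} concerns their \emph{Radius} algorithm, which needs to know the metric and the rates.

\begin{theorem}\label{thm:radius}
On every finite metric space and for all Poisson arrival rates, Radius has ratio of expectations at most $8/(1-e^{-2})$.
\end{theorem}

Radius was designed to improve on the guarantee of Greedy, and Theorem~\ref{thm:greedy} shows that Greedy already beats this constant. We include Theorem~\ref{thm:radius} so that both results are covered. Its proof is a condensed form of the original one, and Theorem~\ref{thm:greedy} does not depend on it.

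\paragraph{Related work.}
The first algorithms for MPMD used random tree embeddings of a known metric \cite{EKW,ACK}. For unknown metrics, the deterministic ratio went from $O(m^{2.46})$ \cite{BKS} to $O(m)$ \cite{BKLS} and $O(m^{0.59})$ \cite{AJ}. Dufay and Wattenhofer \cite{DW} then obtained $O(\log^5 m)$, and Ahmadian et al.\ \cite{ACKPZ} obtained $O(\log m)$. In the Poisson model, the closest work is \cite{MPRS}, and we know of no other proof of its theorems. Constant ratios of expectations have since been obtained for multi-level aggregation by Mari et al.\ \cite{MLA}, and for more general aggregation problems by Lu, Ren and Liu \cite{LRL}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:alg} describes the algorithms, states three cost bounds and derives both theorems from them. The bounds are proved in Sections~\ref{sec:opt}--\ref{sec:radius}, and Section~\ref{sec:conclusion} concludes.

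\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem statement.}
Let $(\X,d)$ be a metric space with $n$ points and diameter $\dmax$. An input is a sequence $\sigma=(r_1,\dots,r_m)$ with $m$ even, in which $r_i$ has location $x_i\in\X$ and arrival time $t_i$, where $t_1<\dots<t_m$. A solution splits the requests into pairs and serves each pair $\{r_i,r_j\}$ at some time $s_i=s_j\ge\max\{t_i,t_j\}$, at cost
\[
d(x_i,x_j)+(s_i-t_i)+(s_j-t_j).
\]
A request is \emph{pending} if it has arrived and is not yet matched. We write $\ALG(\sigma)$ for the total cost of an algorithm and $\OPT(\sigma)$ for the least total cost of any solution.

\paragraph{Stochastic model.}
Each point $y$ emits requests according to an independent Poisson process of rate $\lambda_y>0$, and $\sigma$ consists of the first $m$ requests. For $S\subseteq\X$, let $\lambda(S)=\sum_{y\in S}\lambda_y$.

\begin{definition}\label{def:roe}
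The ratio of expectations of $\ALG$ is $\limsup_{m\to\infty}\E[\ALG(\sigma)]/\E[\OPT(\sigma)]$.
\end{definition}

We use three textbook facts (see, e.g., \cite{Kingman}). First, in a Poisson process of rate $\mu$, the time from a fixed instant to the next arrival has law $\Exp(\mu)$. Second, a minimum of independent exponential variables is exponential, and its rate is the sum of their rates. Third, the independent processes above can equivalently be generated by drawing each gap $t_{j+1}-t_j$ from $\Exp(\lambda(\X))$ and each location $x_j$ with $\prob(x_j=y)=\lambda_y/\lambda(\X)$, all independently, starting from $t_0=0$.

We draw these gaps and locations for all $j\in\mathbb{Z}$. The input is still $r_1,\dots,r_m$, and the other requests serve only the analysis. Throughout, $(T_y)_{y\in\X}$ denotes a family of independent variables with $T_y\sim\Exp(\lambda_y)$.

\begin{proposition}\label{prop:clocks}
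Fix an index $i$ and a point $x$, and condition on $x_i=x$.
\begin{itemize}
\item[(a)] Fix numbers $u_y\ge0$, and let $F_y$ be the time from $t_i+u_y$ to the first strictly later arrival at $y$. Then $(F_y)_{y}$ has the law of $(T_y)_{y}$.
\item[(b)] Let $G_y=\min\{|t_j-t_i| : j\in\mathbb{Z}\setminus\{i\},\ x_j=y\}$. Then $(G_y)_{y}$ has the law of $(T_y/2)_{y}$.
\end{itemize}
\end{proposition}

\begin{proof}
The future $(x_{i+k},\,t_{i+k}-t_i)_{k\ge1}$, the past $(x_{i-k},\,t_i-t_{i-k})_{k\ge1}$ and $x_i$ are built from disjoint sets of draws. By the third fact, we therefore see from $t_i$ one forward and one backward Poisson process of rate $\lambda_y$ at each $y$, and all $2n$ processes are independent. The first fact, applied to the forward processes, gives (a). The variable $G_y$ is the smaller of the first arrival times of the two processes at $y$. Its law is thus $\Exp(2\lambda_y)$, which gives (b).
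\end{proof}

\section{Algorithms with constant ratio of expectations}\label{sec:alg}

All costs will be measured against a single number $\nu$, defined by
\[
\nu_x=\E\Big[\min_{y\in\X}\big\{d(x,y)+T_y/2\big\}\Big],
\qquad
\nu=\sum_{x\in\X}\frac{\lambda_x}{\lambda(\X)}\,\nu_x .
\]
The minimum is almost surely positive and is at most $T_x/2$, so $0<\nu<\infty$. We never need to evaluate $\nu$.

\subsection{The Greedy algorithm}

Two pending requests $r_i,r_j$ are \emph{eligible} at time $t$ if $(t-t_i)+(t-t_j)\ge d(x_i,x_j)$. At every moment, Greedy matches eligible pairs, in any order, until none is left.

\begin{lemma}\label{lem:greedy}
$\E[\Greedy(\sigma)]\le 4m\nu+n\dmax$.
\end{lemma}

\subsection{The Radius algorithm}

Let $B(x,u)=\{y\in\X: d(x,y)\le u\}$, and let $\rho_x$ be the least $u>0$ with $\lambda(B(x,u))\ge 1/u$. When $r_j$ arrives, Radius applies the first of the following rules that it can, breaking ties arbitrarily:
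\begin{enumerate}
\item match $r_j$ to a pending $r_i$ with $d(x_i,x_j)\le\rho_{x_i}$;
\item match $r_j$ to a pending $r_i$ with $d(x_i,x_j)\le\rho_{x_i}+\rho_{x_j}$;
\item leave $r_j$ pending.
\end{enumerate}
Right after processing $r_m$, it pairs the remaining requests arbitrarily.

\begin{lemma}\label{lem:radius}
$\E[\Radius(\sigma)]\le 4m\nu/(1-e^{-2})+n\dmax/2$.
\end{lemma}

\subsection{The offline optimum}

\begin{lemma}\label{lem:opt}
$\E[\OPT(\sigma)]\ge m\nu/2$.
\end{lemma}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:greedy} and~\ref{thm:radius}]
Dividing the bounds of Lemmas~\ref{lem:greedy} and~\ref{lem:radius} by that of Lemma~\ref{lem:opt} gives
\[
\frac{\E[\Greedy(\sigma)]}{\E[\OPT(\sigma)]}\le 8+\frac{2n\dmax}{m\nu},
\qquad
\frac{\E[\Radius(\sigma)]}{\E[\OPT(\sigma)]}\le \frac{8}{1-e^{-2}}+\frac{n\dmax}{m\nu}.
\]
Since $\nu$ does not depend on $m$, the last term of each bound vanishes as $m\to\infty$.
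\end{proof}

\section{Lower bound on the offline optimum}\label{sec:opt}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
For $1\le i\le m$, with $G_y$ as in Proposition~\ref{prop:clocks}(b), let
\[
N_i=\min_{j\in\mathbb{Z}\setminus\{i\}}\big\{d(x_i,x_j)+|t_j-t_i|\big\}=\min_{y\in\X}\big\{d(x_i,y)+G_y\big\}.
\]
The proposition gives $\E[N_i\mid x_i=x]=\nu_x$, so $\E[N_i]=\nu$. In any solution, a pair $\{r_i,r_j\}$ costs at least $d(x_i,x_j)+|t_j-t_i|\ge (N_i+N_j)/2$. Hence $\OPT(\sigma)\ge\frac12\sum_{i=1}^m N_i$, and the lemma follows by taking expectations.
\end{proof}

\section{Upper bound on the cost of Greedy}\label{sec:greedy}

We begin with a property that Greedy has on every input.

\begin{claim}\label{claim:hit}
If $1\le i<j\le m$ and $t_j-t_i>d(x_i,x_j)$, then $s_i\le t_j$.
\end{claim}

\begin{proof}
Suppose that $s_i>t_j$. The requests $r_i,r_j$ are eligible when $r_j$ arrives, so Greedy must match $r_j$ at time $t_j$ to some other, earlier request $r_k$. This requires $t_j-t_k\ge d(x_j,x_k)$, and therefore
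\[
(t_j-t_i)+(t_j-t_k)>d(x_i,x_j)+d(x_j,x_k)\ge d(x_i,x_k).
\]
As the inequality is strict, $r_i$ and $r_k$ were eligible shortly before $t_j$. Yet Greedy left both pending until $t_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Greedy matches only eligible pairs, so its connection cost is at most its delay cost. It thus suffices to bound the expected delay cost by $2m\nu+n\dmax/2$.

\emph{Delay up to time $t_m$.}
Fix $1\le i\le m$, condition on $x_i=x$, and apply Proposition~\ref{prop:clocks}(a) with $u_y=d(x,y)$. For each $y$, some request $r_j$ arrives at $y$ at time $t_j=t_i+d(x,y)+F_y$, where $F_y>0$. If $j\le m$, then $s_i\le t_j$ by Claim~\ref{claim:hit}. If $j>m$, then $t_m<t_j$. Hence the delay of $r_i$ up to time $t_m$ satisfies
\[
\min\{s_i,t_m\}-t_i\ \le\ \min_{y\in\X}\big\{d(x,y)+F_y\big\}\ \le\ 2\min_{y\in\X}\big\{d(x,y)+F_y/2\big\}.
\]
The right-hand side has conditional mean $2\nu_x$. Averaging over $x$ and summing over $i$ gives $2m\nu$.

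\emph{Delay after time $t_m$.}
Two pending requests at the same point are always eligible, so at most $n$ requests remain after time $t_m$. By time $t_m+\dmax/2$ any two pending requests are eligible. Their number is even, so none remains beyond that time. This adds at most $n\dmax/2$.
\end{proof}

The proof of Theorem~\ref{thm:greedy} is now complete.

\section{Upper bound on the cost of Radius}\label{sec:radius}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
By rule 2, any two requests $r_i,r_k$ left pending at the same time satisfy
\begin{equation}\label{eq:separated}
d(x_i,x_k)>\rho_{x_i}+\rho_{x_k}.
\end{equation}
In particular, at most $n$ requests reach the final arbitrary pairing. All other pairs come from rules 1 and 2, so the connection cost is at most $\sum_{i=1}^m\rho_{x_i}+n\dmax/2$.

Fix $1\le i\le m$, condition on $x_i=x$, and let $r_j$ be the first request after $r_i$ located in $B(x,\rho_x)$. We check that $s_i\le t_j$. If $j>m$, then $s_i\le t_m<t_j$. If $j\le m$ and $r_i$ is still pending when $r_j$ arrives, then $r_i$ qualifies for rule 1, and by \eqref{eq:separated} and the triangle inequality no other request does. So $r_i$ is matched to $r_j$. By Proposition~\ref{prop:clocks}(a) with all $u_y=0$, the time $t_j-t_i$ is exponential with mean $1/\lambda(B(x,\rho_x))\le\rho_x$. Adding delay and connection costs, we get
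\begin{equation}\label{eq:radius}
\E[\Radius(\sigma)]\le 2\sum_{i=1}^m\E[\rho_{x_i}]+n\dmax/2.
\end{equation}

It remains to compare $\rho_x$ with $\nu_x$. Let $0\le s<\rho_x$. For every $u\in(s,\rho_x)$ we have $\lambda(B(x,s))\le\lambda(B(x,u))<1/u$, so $\lambda(B(x,s))\le1/\rho_x$. The minimum defining $\nu_x$ exceeds $s$ whenever $T_y>2s$ for all $y\in B(x,s)$, an event of probability $e^{-2s\lambda(B(x,s))}\ge e^{-2s/\rho_x}$. Therefore
\[
\nu_x\ge\int_0^{\rho_x}e^{-2s/\rho_x}\,ds=\frac{1-e^{-2}}{2}\,\rho_x .
\]
Thus $\E[\rho_{x_i}]\le 2\nu/(1-e^{-2})$, and \eqref{eq:radius} gives the lemma.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under Poisson arrivals, and apart from the end of the input, Greedy keeps a request waiting for at most twice its nearest-neighbor distance in expectation. This alone gives the ratio $8$. The same bound holds for the asymmetric variant in \cite{MPRS}, because the connection cost $(d(x,y)+d(y,x))/2$ used there is itself a metric. We have not revisited the extensions of \cite{MPRS} to nonlinear delays and to penalties.

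Two questions remain. We do not expect $8$ to be tight, so what is the exact worst-case ratio of expectations of Greedy? And does a constant bound hold for every $m$, without the additive term $n\dmax$?

\end{document}
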